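\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def \H {\mathbb{H}}
\def \D {\mathbb{D}}
\def \eps {\varepsilon}

\begin{document}

\title[The alternating sum formula for the determinant]{The alternating sum formula for the determinant\\ from the coloring relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasbach, Futer, Kalfagianni, Lin and Stoltzfus proved that the determinant of a link counts the spanning quasi-trees in the dessin of any connected diagram, each with the sign $(-1)^{\mathrm{genus}}$.

We derive their formula directly from the definition of the determinant by Fox's coloring relations, by expanding one matrix along its rows. The proof uses no link polynomial, Reidemeister move, Goeritz matrix or matrix-tree theorem.
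\end{abstract}

\maketitle

\section{Introduction}

For a connected alternating diagram, counting the spanning trees of a checkerboard graph gives the determinant of the link \cite{BZ}. Dasbach, Futer, Kalfagianni, Lin and Stoltzfus \cite[Theorem 3.2]{DFKLS} extended this classical fact to all connected diagrams. The checkerboard graph is replaced by a graph on a surface, the all-$A$ dessin. Trees are replaced by spanning sub-dessins with one face, called quasi-trees, and a quasi-tree of genus $j$ is counted with the sign $(-1)^j$.

The earlier proofs are brief, but each starts from theorems that have already turned the determinant into a sum over states or trees. The proof in \cite{DFKLS} specializes the Bollob\'as--Riordan--Tutte expansion of the Jones polynomial $J_K$ from \cite{DFKLS0}. It can be shortened by using Kauffman's state sum \cite{Kauffman} at an eighth root of unity, as in the work of Krebes \cite{Krebes}. In both versions the substance lies in the identity $\det(K)=|J_K(-1)|$. The usual proof of that identity needs the behavior of the bracket under Reidemeister moves, the skein relation of the normalized Alexander polynomial, and an unknotting induction. A second route combines Goeritz's formula for the determinant, the weighted matrix-tree theorem, and the graded bijection of Champanerkar, Kofman and Stoltzfus \cite[Theorem 1]{CKS} between checkerboard spanning trees and quasi-trees.

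The purpose of this paper is to give a proof that needs none of these results. It rests on one observation. If every segment between two crossings gets its own generator, then Fox's relations at a crossing can be written as
$$(x-a)\pm(x-b)=0, \qquad x+y-a-b=0,$$
where the $A$-splicing joins $x$ to $a$ and the $B$-splicing joins $x$ to $b$. Linearity in the rows therefore expands the determinant over all splicings. The matrix of a splicing is unitriangular if there is one circle, and singular otherwise. An Euler characteristic count then identifies the sign.

Several ingredients have precedents. Balister, Bollob\'as, Riordan and Scott \cite{BBRS} treat an alternating diagram as a directed graph in the way we do, and relate its determinant to Euler circuits through the matrix-tree and BEST theorems. Describing quasi-trees by cyclic permutations is standard \cite{CKS, MMN}, and expanding into triangular and singular matrices is a familiar way to prove matrix-tree theorems. Our Euler characteristic count is the grading formula of \cite[Theorem 1]{CKS}, reproved without the trees. Sabak, Qazaqzeh and Abchir \cite{SQA} recently expanded the coloring determinant of a checkerboard colorable virtual link over one-circle states. They use a skein relation for mock Seifert matrices and a reduction to alternating diagrams. Our contribution is the form of the relations displayed above, which gives such an expansion in one step.

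Section 2 defines the dessin and the determinant. Section 3 contains the whole proof. In Section 4 we deduce the identity $\det(K)=|J_K(-1)|$, from which the original proof started.

\section{The dessin and the determinant of a link diagram}

Let $P$ be a connected diagram of a link $K$ in the plane, with $n\geq 1$ crossings. Cutting both strands at every crossing leaves $2n$ \emph{segments}. Color the regions of $P$ in checkerboard fashion, with the unbounded region white, and direct each segment so that black is on its left.

Around a crossing the segments point alternately in and out. So two segments $x,y$ enter along one strand, and two segments $a,b$ leave along the other. (A segment may both leave and enter the same crossing.) The \emph{$A$-splicing} merges the two corners swept out when the over-strand is turned counterclockwise, and the \emph{$B$-splicing} merges the other two. At each crossing we choose the names so that the splicings connect the segments as follows:
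\begin{equation}\label{eq:splice}
A:\ x\to a,\quad y\to b; \qquad\qquad B:\ x\to b,\quad y\to a.
\end{equation}

Put $\eps(c)=+1$ if $x,y$ form the over-strand at the crossing $c$, and $\eps(c)=-1$ otherwise. Approaching $c$ along the over-strand, one has on the left a corner that is merged by the $B$-splicing. Hence the $B$-splicing merges the black corners if $\eps(c)=+1$, and the white corners if $\eps(c)=-1$.

\begin{df}
Performing the $A$-splicing at every crossing gives a collection of directed circles. Take disjoint oriented disks with these circles as their boundaries. For each crossing attach a band along the two arcs of its splicing, respecting the orientations. The result is the \emph{all-$A$ dessin} $\D$, with the disks as \emph{vertices} and the bands as \emph{edges}.

A \emph{spanning sub-dessin} $\H\subset\D$ consists of all the disks and some of the bands; we identify it with the corresponding set of crossings. Its \emph{faces} are its boundary circles. We write $v(\H)$, $e(\H)$, $f(\H)$ for the numbers of vertices, edges and faces, and $g(\H)$ for the genus.
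\end{df}

This is the dessin of \cite{DFKLS} in thickened form, since a circle runs counterclockwise exactly when an even number of other circles enclose it.

Follow the oriented boundary of $\H$ along $x$ to a crossing $c$. If $c\notin\H$, it continues along $a$. If $c\in\H$, it runs along one side of the band and continues along $b$. The same holds for $y$ with $a$ and $b$ exchanged. So let $\sigma_\H$ be the permutation of the segments given by rule $B$ of \eqref{eq:splice} at the crossings in $\H$, and by rule $A$ elsewhere. Then \emph{the faces of $\H$ are the cycles of $\sigma_\H$}. These cycles are also the circles of the diagram $P_\H$ obtained by splicing $P$ according to the same rules.

For the determinant we use the standard elementary definition.

\begin{df}\label{def:det}
Consider the abelian group generated by the segments, subject to Fox's relations: at each crossing the two over-segments are equal, and the sum of the two under-segments is twice an over-segment. Set any one segment equal to zero. The \emph{determinant} $\det(K)$ is the order of the resulting group, or $0$ if that group is infinite.
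\end{df}

Once the over-segments are identified, these relations are the rows of the Alexander matrix of the Wirtinger presentation at $t=-1$. The group is the first homology of the double branched cover, and $\det(K)=|\Delta_K(-1)|$; see \cite{BZ, Przytycki}. Recall that for a group presented by a square integer matrix, the order in the above sense is the absolute value of the determinant of the matrix.

\section{The coloring relations count quasi-trees}

\begin{df}[\cite{DFKLS}]
A \emph{spanning quasi-tree} of $\D$ is a spanning sub-dessin with one face. Let $s(j,\D)$ be the number of spanning quasi-trees of genus $j$.
\end{df}

A spanning quasi-tree $\H$ is connected, its genus is at most $g(\D)$, and its Euler characteristic is
\begin{equation}\label{eq:euler}
v(\D)-e(\H)=1-2g(\H).
\end{equation}

\begin{thm}[{\cite[Theorem 3.2]{DFKLS}}]\label{thm:main}
If $\D$ is the all-$A$ dessin of a connected diagram $P$ of a link $K$, then
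$$\det(K)=\Bigg|\sum_{j=0}^{g(\D)}(-1)^j\,s(j,\D)\Bigg|.$$
\end{thm}

\begin{proof}
If $P$ has no crossings, both sides are $1$. So let $n\geq1$.

\smallskip
\emph{The matrix.} Let $M$ be the square matrix, with rows and columns indexed by the segments, to which each crossing $c$ contributes
$$\text{row } x:\ \ (x-a)+\eps(c)\,(x-b), \qquad\quad \text{row } y:\ \ x+y-a-b.$$
For $\eps(c)=+1$ these two relations are equivalent to $a+b=2x$ and $x=y$. For $\eps(c)=-1$ they are equivalent to $a=b$ and $x+y=2a$. In both cases they are Fox's relations.

Every segment enters one crossing and leaves one crossing, so the rows of the second kind add up to zero, and any one of them is redundant. Let $z$ be the index of such a row, and let a prime denote the deletion of row and column $z$. Then $M'$ presents the group of Definition \ref{def:det}, so $\det(K)=|\det M'|$.

\smallskip
\emph{The expansion.} Expand $\det M'$ by linearity in all rows of the first kind. There is one term for each set $\H$ of crossings: it takes $x-b$, with the factor $\eps(c)$, at each $c\in\H$, and $x-a$ elsewhere. In this term subtract row $x$ from row $y$ at every crossing with $y\neq z$. Row $y$ becomes $y-a$ if $c\in\H$, and $y-b$ if not. By \eqref{eq:splice}, every row $w$ now reads $w-\sigma_\H(w)$, with $z$ set to zero. Call this matrix $M'_\H$.

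If $\sigma_\H$ has more than one cycle, some cycle avoids $z$. The rows of that cycle add up to zero, so $\det M'_\H=0$. If $\sigma_\H$ has one cycle, order both rows and columns as $\sigma_\H(z),\sigma_\H^2(z),\dots,\sigma_\H^{2n-1}(z)$. Then $M'_\H$ is upper triangular with ones on the diagonal, so $\det M'_\H=1$. Therefore
\begin{equation}\label{eq:expansion}
\det M'=\sum_{\H\subset\D,\ f(\H)=1}(-1)^{\nu(\H)},
\end{equation}
where $\nu(\H)$ is the number of $c\in\H$ with $\eps(c)=-1$.

\smallskip
\emph{The sign.} Let $F_\H$ be the black part of the spliced diagram $P_\H$. Changing the splicing at $c$ from $A$ to $B$ adds a black band if $\eps(c)=+1$, and removes one if $\eps(c)=-1$. Hence
$$\chi(F_\H)=\chi(F_\emptyset)-e(\H)+2\nu(\H).$$
If $f(\H)=1$, then $P_\H$ is a single circle in the plane, so $F_\H$ is a disk and the left side is $1$. Subtracting \eqref{eq:euler} gives
$$2\nu(\H)-2g(\H)=v(\D)-\chi(F_\emptyset),$$
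which does not depend on $\H$. Thus, up to one overall sign, \eqref{eq:expansion} is the sum of $(-1)^{g(\H)}$ over all spanning quasi-trees.
\end{proof}

\begin{remark}
Given the checkerboard coloring, planarity enters the proof only where $F_\H$ is recognized as a disk. So \eqref{eq:expansion} also holds for checkerboard colored diagrams on any oriented surface; compare \cite[Theorem 1.1]{SQA}.
\end{remark}

\begin{example}
Switch one crossing of the standard trefoil diagram. The segments of the resulting unknot diagram can be numbered so that $(x,y,a,b)$ equals $(1,2,6,3)$, $(3,4,2,5)$ and $(5,6,1,4)$ at the crossings $c_1,c_2,c_3$. For one of the two mirror images the signs $\eps$ are $+1,+1,-1$. With $z=6$ we get
$$M'=\begin{pmatrix}
2&0&-1&0&0\\
1&1&-1&0&0\\
0&-1&2&0&-1\\
0&-1&1&1&-1\\
-1&0&0&1&0
\end{pmatrix}.$$
Since $\sigma_\emptyset=(1\,6\,4\,5)(2\,3)$, the dessin has two vertices. Three of the eight terms survive. The sets $\{c_1\}$ and $\{c_2\}$ are spanning trees and contribute $+1$ each. The set $\{c_1,c_2,c_3\}$ is a quasi-tree of genus one and contributes $-1$. Indeed $\det M'=2-1=1$.
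\end{example}

\section{The Jones polynomial at $t=-1$}

The Jones polynomial played no part above. We may therefore read the computation of \cite{DFKLS} backwards, and obtain its classical starting point without a skein induction.

\begin{cor}
For every link $K$ we have $|J_K(-1)|=\det(K)$.
\end{cor}

\begin{proof}
Choose a connected diagram $P$ with $n\geq 1$ crossings. By \cite{Kauffman}, up to a sign and a power of $A$, the polynomial $J_K(A^{-4})$ equals
$$\langle P\rangle=\sum_{\H\subset\D}A^{\,n-2e(\H)}\,(-A^2-A^{-2})^{f(\H)-1}.$$
At $A=e^{\pi i/4}$ only the terms with $f(\H)=1$ remain. By \eqref{eq:euler} each of them equals $A^{\,n-2v(\D)+2}(-1)^{g(\H)}$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
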